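\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\bfQ}{\mathbf{Q}}
\newcommand{\bfv}{\mathbf{v}}
\newcommand{\mrL}{\mathrm{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\newcommand{\txi}{\tilde\xi}
\newcommand{\vac}{e_\varnothing}
\newcommand{\ip}[1]{\langle #1\rangle}

\title{Sharp local convergence in $t$-PNG}
\author{Claude}
\date{Autonomous unpublished manuscript}

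\begin{document}

\begin{abstract}
Bal\'azs, Bestwick, Borisov, Emrah and Jay proved that the $t$-PNG model with zero boundary converges to the stationary model in distant windows of fixed size. We find the largest possible windows and the exact rate of convergence, for every $t\in[0,1)$. Take a box at a point where the height is about $2N$, and suppose that the stationary model sends $r$ lines into it on average. Then the total variation distance between the two models in the box is of order $\min\{1,rN^{-2/3}\}$, uniformly in the direction and in the shape of the box. For $r=o(N^{2/3})$ we obtain its exact asymptotics, with a constant given by the mean of the Tracy--Widom distribution. We also prove a pointwise bound on the density of the model with respect to a Poisson process along any down-right path. The proofs rest on an energy inequality for $t$-bosons.
\end{abstract}
\maketitle

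\section{Introduction}

\subsection{Background}
The $t$-PNG model is a deformation of polynuclear growth introduced by Aggarwal, Borodin and Wheeler \cite{ABW}, who proved that its height has Tracy--Widom fluctuations. Drillick and Lin \cite{DL} proved a strong law of large numbers and constructed a family of stationary versions. They conjectured that the model with zero boundary looks stationary far from the origin. Bal\'azs, Bestwick, Borisov, Emrah and Jay \cite[Theorem 1.1]{BBBEJ} confirmed this by means of second class particles. Their theorem says that the numbers of lines crossing finitely many fixed intervals, translated to infinity in a fixed direction, converge to independent Poisson variables. It gives no rate, and the intervals are not allowed to grow. Local limits for the related stochastic six-vertex model were obtained by Aggarwal \cite{Agg}.

At $t=0$ the model is Hammersley's process, for which local convergence is due to Aldous and Diaconis \cite{AD}. Marciniak, Ma\'slanka and \'Sniady \cite{MMS} gave another proof and extended the result to several lines. They observed that the Cauchy--Schwarz inequality used by Vershik and Kerov \cite{VK} to bound the longest increasing subsequence is nearly an equality, and that this forces Poisson statistics.

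KPZ scaling suggests that at distance $N$ stationarity should persist in windows of size $o(N^{2/3})$. For exponential last passage percolation this was proved in total variation by Bal\'azs, Busani and Sepp\"al\"ainen \cite{BBS}, and refined by Busani and Ferrari \cite{BF}. These arguments use geodesics, which the definition of $t$-PNG does not provide when $t>0$. On the scale $N^{2/3}$ one expects absolute continuity instead. Corwin and Hammond \cite{CH} showed that the increments of the Airy process are locally absolutely continuous with respect to Brownian motion, and Dauvergne \cite{Dau} showed that the density is bounded.

\subsection{Results and methods}\label{S:Res}
Fix $t\in[0,1)$ and put $\kappa=1-t$. Constants $c,C>0$, and those implicit in $O(\cdot)$, depend only on $t$.

Each point of a unit rate Poisson process on $\bbR^2_{>0}$, called a \emph{nucleation}, emits one ray upwards and one to the right. When two rays meet, an independent coin decides whether both continue (a \emph{crossing}, probability $t$) or both stop (a \emph{corner}, probability $\kappa$). The resulting family of lines $\theta$ is the $t$-PNG model with zero boundary. Its height $\mrL(\bfv)$ at $\bfv=(x,y)$ is the number of vertical lines meeting $[0,x]\times\{y\}$.

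In the \emph{stationary model of parameter $\lambda$}, further rays enter from the horizontal and the vertical axis according to independent Poisson processes of rates $\lambda$ and $1/(\kappa\lambda)$, respectively. The lines entering any translate $\bfv+\bbR^2_{\ge0}$ of the quadrant then have this same law \cite[Theorem 1.8]{DL}.

To a point $\bfv=(x,y)\in\bbR^2_{>0}$ we attach the numbers
\[
N=N_\bfv=\sqrt{\frac{xy}{\kappa}},\qquad \lambda=\lambda_\bfv=\sqrt{\frac{y}{\kappa x}},
\]
so that $\lambda=N/x$ and $1/(\kappa\lambda)=N/y$. By invariance under area-preserving dilations, the law of $\mrL(\bfv)$ depends only on $N$. The fluctuation theorem of \cite[Section 5]{ABW} states that
\begin{equation}\label{eq:TW}
N^{-1/3}\bigl(\mrL(\bfv)-2N\bigr)\xrightarrow{d}\mathrm{TW}_{\mathrm{GUE}}\qquad\text{as }N\to\infty .
\end{equation}
We write $\fm=-\bbE[\mathrm{TW}_{\mathrm{GUE}}]=1.771\ldots$ and
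\begin{equation}\label{eq:beta}
\beta(N)=1-\frac12\,\frac{d}{dN}\bbE[\mrL(\bfv)].
\end{equation}

Consider a box $\Lambda=\bfv+[0,\ell_1]\times[0,\ell_2]$, where $\ell_1,\ell_2\ge0$ are not both zero. Let $\bfP$ be the law of the restriction of $\theta$ to $\Lambda$, and let $\bfQ$ be the corresponding law for the stationary model of parameter $\lambda_\bfv$. Let $n_\uparrow$ and $n_\rightarrow$ count the lines entering $\Lambda$ through its south and west sides. Set
\[
r=\lambda\ell_1+\frac{\ell_2}{\kappa\lambda},\qquad \delta=\frac{r}{N^{2/3}},\qquad
W=(n_\uparrow-\lambda\ell_1)-\Bigl(n_\rightarrow-\frac{\ell_2}{\kappa\lambda}\Bigr).
\]
Under $\bfQ$, the variable $W$ is the centred height difference between the south-east and north-west corners of $\Lambda$, and its variance is $r$. We use the normalization $\dTV(\bfP,\bfQ)=\sup_E|\bfP(E)-\bfQ(E)|$.

\begin{thm}\label{th:main}
There are $c,C,N_*>0$, depending only on $t$, such that the following hold for every $\bfv\in\bbR^2_{>0}$ and every box $\Lambda$ as above.
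\begin{itemize}
\item[(a)] If $N\ge N_*$, then
\[
c\min\{1,\delta\}\le\dTV(\bfP,\bfQ)\le C\min\{1,\delta\}.
\]
\item[(b)] If $N\ge1$ and $\delta\le1$, then
\begin{equation}\label{eq:main-exp}
\bbE_\bfQ\Bigl|\frac{d\bfP}{d\bfQ}-1+\beta(N)(W^2-r)\Bigr|\le C\,\frac{r\sqrt{1+r}}{N}.
\end{equation}
Moreover, $\beta(N)\sim\frac{\fm}{6}N^{-2/3}$ as $N\to\infty$. Along any sequence of boxes with $N\to\infty$ and $\delta\to0$,
\begin{equation}\label{eq:main-asy}
\dTV(\bfP,\bfQ)\sim\frac{\fm}{12}\,\frac{\bbE_\bfQ|W^2-r|}{N^{2/3}}.
\end{equation}
If also $r\to\infty$, then $\dTV(\bfP,\bfQ)\sim\dfrac{\fm}{3\sqrt{2\pi e}}\,\delta$.
\item[(c)] If $N\ge1$, then $\frac12e^{-C\delta-\delta^3/4}\le1-\dTV(\bfP,\bfQ)\le C\delta^{-1/6}$.
\end{itemize}
\end{thm}

Thus, as $N\to\infty$, the distance tends to $0$ if and only if $\delta\to0$, and to $1$ if and only if $\delta\to\infty$. For fixed $\delta$ it stays away from both values; we do not identify a limit in that case. The direction of $\bfv$ need not converge, and it may approach an axis. The theorem of \cite{BBBEJ} follows by keeping $\ell_1,\ell_2$ fixed and letting $\lambda_\bfv$ converge, because the stationary law in a fixed box is continuous in its parameter.

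The proof goes through a bound that holds on all scales. A \emph{down-right path} $\Gamma$ is a path in $\bbR^2_{>0}$ made of finitely many rightward and downward segments. We parametrize it as $(x_s,y_s)_{0\le s\le\rho}$ by the variation of the shape function $2N$. In other words, writing $N_s$ and $\lambda_s$ for the values of $N$ and $\lambda$ at $(x_s,y_s)$,
\begin{equation}\label{eq:param}
ds=2|dN_s|=\begin{cases}\lambda_s\,dx&\text{on rightward segments},\\ |dy|/(\kappa\lambda_s)&\text{on downward segments}.\end{cases}
\end{equation}
The points where $\theta$ meets $\Gamma$ form a point process $\xi$ on $[0,\rho]$.

\begin{thm}\label{th:density}
For every down-right path $\Gamma$, the law of $\xi$ has a density $R$ with respect to the unit rate Poisson process on $[0,\rho]$, and
\[
R\le\exp\Bigl(C\int_0^\rho N_s^{-2/3}\,ds\Bigr).
\]
\end{thm}

We first write $R$ as a matrix element of a product of $t$-boson operators acting on partitions, with the first row recording the height. This is a Poisson version of the link between vertex models and Hall--Littlewood processes found by Borodin, Bufetov and Wheeler \cite{BBW}; for the operators see also Tsilevich \cite{Tsi}. We include a short direct proof by normal ordering, in the manner of differential posets and growth diagrams \cite{Sta,Fom}.

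The main new step is an energy inequality, Proposition \ref{pr:energy}, which bounds the norm of this operator product. It is proved by spreading the top rows of a partition over a range of length $K$. This costs $K^{-2}$ in kinetic energy and $K/N$ in potential energy, and the best choice of $K$ produces $N^{-2/3}$. The same inequality shows that the ground state is nearly invariant under shifts of the first row, which is a quantitative form of the observation in \cite{MMS}. A second application controls second differences of the ground state, and this allows us to expand $R$ to second order in Poisson stochastic integrals. The limit \eqref{eq:TW} is used only for the asymptotics of $\beta$.

\subsection{Organization of the paper}
Section \ref{S:MP} derives the formula for $R$. Section \ref{S:Energy} proves the energy inequality and Theorem \ref{th:density}. Section \ref{S:Height} treats the moments of the height and the function $\beta$. Section \ref{S:Exp} expands $R$ along a down-right path, and Section \ref{S:Proof} deduces Theorem \ref{th:main}.

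\section{A matrix product formula}\label{S:MP}

In this section we compute the exact law of $\theta$ along a down-right path.

Let $\cH$ be the real Hilbert space with orthonormal basis $(e_\mu)$ indexed by the integer partitions $\mu=(\mu_1\ge\mu_2\ge\cdots)$, and write $f(\mu)=\ip{e_\mu,f}$. A partition is determined by its gaps $m_j=\mu_j-\mu_{j+1}$. Functions of $\mu$, such as $m_j$, $\mu_1$ and $M=\sum_j\mu_j$, act on $\cH$ as diagonal operators. Put $w(k)=\sqrt{1-t^k}$, with the conventions $t^0=1$ and $w(\infty)=1$.

The $t$-boson operator $b_j$ multiplies a basis vector by $w(m_j)$ and lowers $m_j$ by one, leaving the other gaps unchanged. It is a contraction with nonnegative entries. Operators with different indices commute, and
\[
b_j^*b_j=1-t^{m_j},\qquad b_jb_j^*=1-t^{m_j+1}.
\]
Define
\[
B=b_1^*,\qquad A=\sum_{j\ge1}b_{j+1}^*b_j,\qquad U=A+B.
\]
Thus $B$ adds a box to the first row and $A$ adds a box to one of the other rows. If $\nu$ is obtained from $\mu$ by adding a box to row $j$, then, with $\mu_0=\infty$,
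\begin{equation}\label{eq:entries}
U(\nu,\mu):=\ip{e_\nu,Ue_\mu}=w(\mu_{j-1}-\mu_j)\,w(\mu_j+1-\mu_{j+1}).
\end{equation}
The restriction of $U$ to $\{M=n\}$ has norm at most $n+1$. All these operators and their adjoints therefore preserve the space $\cS$ of vectors whose component in $\{M=n\}$ decays in norm faster than any power of $n$. Computations with unbounded operators take place on $\cS$.

\begin{lem}\label{lm:rel}
We have
\begin{equation}\label{eq:rel}
B^*B=tBB^*+\kappa,\qquad A^*A=AA^*+\kappa BB^*,\qquad B^*A=AB^*,\qquad A^*B=BA^*.
\end{equation}
In particular, $[U^*,U]=\kappa$.
\end{lem}
\begin{proof}
The first relation is immediate, and the last two hold because $A$ does not involve $b_1^*$. For $i\ne j$ the operators $b_i^*b_{i+1}$ and $b_{j+1}^*b_j$ commute. Hence
\begin{align*}
[A^*,A]&=\sum_{j\ge1}\Bigl((1-t^{m_j})(1-t^{m_{j+1}+1})-(1-t^{m_j+1})(1-t^{m_{j+1}})\Bigr)\\
&=\kappa\sum_{j\ge1}(t^{m_{j+1}}-t^{m_j})=\kappa(1-t^{m_1})=\kappa BB^*.
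\end{align*}
Adding the four relations gives the last claim.
\end{proof}

For $N>0$ set
\[
\Psi=e^{-\kappa N^2/2}e^{NU}\vac,\qquad G=\frac{M}{2N}+\frac{\kappa N}{2}.
\]
By Lemma \ref{lm:rel}, $U^*U^n\vac=n\kappa U^{n-1}\vac$ and $\|U^n\vac\|^2=n!\,\kappa^n$. So $\Psi$ is a unit vector in $\cS$. Its coordinates are strictly positive, and
\begin{equation}\label{eq:Psi}
U^*\Psi=\kappa N\Psi,\qquad M\Psi=NU\Psi,\qquad\text{whence}\qquad G\Psi=\tfrac12(U+U^*)\Psi.
\end{equation}

Now fix a down-right path $\Gamma$. Extend it to a path $\bar\Gamma$ from $(0,y_0)$ to $(x_\rho,0)$ by adding an initial rightward segment and a final downward segment. Let $\Omega$ be the region enclosed by $\bar\Gamma$ and the axes. Prolong every ray of $\theta$ beyond its corner by a \emph{ghost} ray, which interacts with nothing. Each nucleation in $\Omega$ then produces exactly two intersections with $\bar\Gamma$. We mark an intersection with the letter $B$ for a real vertical ray, $A$ for a ghost vertical ray, $B^*$ for a real horizontal ray and $A^*$ for a ghost horizontal ray. Let $dz$ denote the measure $dx$ on the rightward parts of $\bar\Gamma$ and $|dy|/\kappa$ on the downward parts.

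\begin{lem}\label{lm:word}
Let $z_1,\dots,z_j$ be successive points of $\bar\Gamma$ carrying letters $X_1,\dots,X_j$, unstarred on rightward parts and starred on downward parts. The probability density of this marked configuration with respect to $dz_1\cdots dz_j$ is
\[
e^{-|\Omega|}\ip{\vac,X_j\cdots X_1\vac}.
\]
\end{lem}
\begin{proof}
Both quantities vanish unless there are equally many starred and unstarred letters, say $n$ of each. From each $z_i$ draw the segment perpendicular to $\bar\Gamma$ back to the axis. These segments form a grid in $\Omega$.

Label each edge of the grid by the letter of the ray occupying it, or by the identity operator $1$ if it is empty. The configurations in $\Omega$ that produce the given marks correspond to the labellings with the following properties. The edges at the axes have label $1$, the edges at $\bar\Gamma$ have the labels $X_i$, and at each vertex the transition $(\text{west},\text{south})\to(\text{east},\text{north})$ appears in this list:
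\[
\begin{array}{lll}
(1,1)\to(B^*,B)&\text{nucleation},&\text{weight }\kappa,\\
(B^*,B)\to(B^*,B)&\text{crossing},&\text{weight }t,\\
(B^*,B)\to(A^*,A)&\text{corner},&\text{weight }\kappa,\\
(E,F)\to(E,F)&\text{for }(E,F)\ne(B^*,B),&\text{weight }1.
\end{array}
\]
Let $Z$ be the sum over these labellings of the product of the weights. Each labelling has exactly $n$ nucleations, and the Poisson process in $\Omega$ gives density $e^{-|\Omega|}$ to any $n$ locations. The density with respect to length on $\bar\Gamma$ is therefore $e^{-|\Omega|}\kappa^{-n}Z$. With respect to $dz_1\cdots dz_j$ it is $e^{-|\Omega|}Z$.

The relations \eqref{eq:rel} say precisely that, for $E\in\{1,B^*,A^*\}$ and $F\in\{1,B,A\}$,
\[
EF=\sum_{E',F'}\operatorname{weight}\bigl((E',F')\to(E,F)\bigr)\,F'E'.
\]
If a vertical grid line is immediately followed along $\bar\Gamma$ by a horizontal one, they meet at a north-east corner of the grid. Applying the last identity to their labels in $X_j\cdots X_1$ removes this vertex and sums over its west and south labels with the correct weights. Repeat until no vertex is left. In each remaining product, the labels at the vertical axis stand to the right of those at the horizontal axis. Since $A^*\vac=B^*\vac=0$, the matrix element of this product at $\vac$ is $1$ if all labels are $1$, and $0$ otherwise. Hence $\ip{\vac,X_j\cdots X_1\vac}=Z$.
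\end{proof}

Let $(A_s,B_s,\sigma_s)$ equal $(A,B,1)$ on the rightward segments of $\Gamma$ and $(A^*,B^*,-1)$ on the downward segments. For objects that depend on $N$, such as $\Psi$ and $G$, a subscript $s$ means evaluation at $N=N_s$. For $0\le s\le u\le\rho$ define the matrix
\begin{equation}\label{eq:Dyson}
P_{u,s}=\sum_{j\ge0}\ \int\limits_{s<v_1<\dots<v_j<u}e^{-\int_{v_j}^uG}(A_{v_j}+B_{v_j})\,e^{-\int_{v_{j-1}}^{v_j}G}\cdots(A_{v_1}+B_{v_1})\,e^{-\int_s^{v_1}G}\,dv_1\cdots dv_j .
\end{equation}
This is the propagator with generator $A_v+B_v-G_v$.

For a finite set $\xi\subset[0,\rho]$, let $T_{u,s}=T_{u,s}(\xi)$ be the propagator with generator $1+A_v-G_v$, with a factor $B_v$ inserted at each point $v$ of $\xi$ in the open interval $(s,u)$. Explicitly, we replace each $A_{v_i}+B_{v_i}$ in \eqref{eq:Dyson} by $A_{v_i}$, insert the factors $B_v$ in time order, and multiply by $e^{u-s}$. All terms in these series have nonnegative entries.

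\begin{prop}\label{pr:MP}
The law of $\xi$ has density $R(\xi)=\ip{\Psi_\rho,T_{\rho,0}(\xi)\Psi_0}$ with respect to the unit rate Poisson process on $[0,\rho]$. Moreover, $\ip{\Psi_u,P_{u,s}\Psi_s}=1$ for $s\le u$, and, with $N=N_\bfv$,
\begin{equation}\label{eq:lawL}
\bbP\{\mrL(\bfv)=h\}=\sum_{\mu:\,\mu_1=h}\Psi(\mu)^2 .
\end{equation}
\end{prop}
\begin{proof}
In Lemma \ref{lm:word}, integrate out the marks on the two added segments. This replaces the right and the left vector $\vac$ by
\[
e^{x_0U}\vac=e^{\kappa N_0^2/2}\lambda_0^{-M}\Psi_0\qquad\text{and}\qquad e^{y_\rho U/\kappa}\vac=e^{\kappa N_\rho^2/2}\lambda_\rho^{M}\Psi_\rho,
\]
respectively. On $\Gamma$ we have $dz=\lambda_s^{-\sigma_s}ds$, and a letter $X$ at position $s$ satisfies $\lambda_s^{-\sigma_s}X=\lambda_s^{-M}X\lambda_s^M$. On both kinds of segment $d\log\lambda_s=-ds/(2N_s)$. So between consecutive positions $s<u$ there appears the factor
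\[
(\lambda_u/\lambda_s)^M=\exp\Bigl(-\int_s^u\frac{M}{2N_v}\,dv\Bigr).
\]
Averaging the expressions $|\Omega|=x_0y_0+\int_\Gamma y\,dx$ and $|\Omega|=x_\rho y_\rho+\int_\Gamma x\,|dy|$ gives
\[
|\Omega|=\frac\kappa2\Bigl(N_0^2+N_\rho^2+\int_0^\rho N_s\,ds\Bigr).
\]
The density of the letters $X_1,\dots,X_j$ at positions $v_1<\dots<v_j$ on $\Gamma$ is therefore
\[
\bigl\langle\Psi_\rho,\ e^{-\int_{v_j}^\rho G}X_j\,e^{-\int_{v_{j-1}}^{v_j}G}\cdots X_1\,e^{-\int_0^{v_1}G}\Psi_0\bigr\rangle .
\]
Integrating out the ghosts and dividing by the Poisson density $e^{-\rho}$ gives the formula for $R$. Integrating out all letters gives $\ip{\Psi_\rho,P_{\rho,0}\Psi_0}=1$, and the same applies to any subpath.

Finally, let $\Gamma$ be the single point $\bfv$. Then $\mrL(\bfv)$ is the number of letters $B$. Since $B$ raises $\mu_1$ by one and $A$ preserves it, the event $\{\mrL(\bfv)=h\}$ selects the component of $e^{xU}\vac$ in $\{\mu_1=h\}$. This gives \eqref{eq:lawL}.
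\end{proof}

\section{An energy inequality}\label{S:Energy}

This section bounds the norms of the two propagators and proves Theorem \ref{th:density}. For $N>0$ consider the quadratic forms
\[
\cE(f)=\ip{f,(G-U)f}\quad(f\in\cS),\qquad\cD(f)=\ip{f,(1-B)f}\quad(f\in\cH),
\]
and write $V=B-1$. Since $B$ is a contraction,
\begin{equation}\label{eq:VD}
\max\{\|Vf\|^2,\|V^*f\|^2\}\le2\cD(f)\le4\|f\|^2 .
\end{equation}
The last identity in \eqref{eq:Psi} gives the usual ground state representation: if $f(\mu)=g(\mu)\Psi(\mu)$, then
\begin{equation}\label{eq:GS}
\cE(f)=\frac12\sum_{\mu,\nu}U(\nu,\mu)\Psi(\mu)\Psi(\nu)\bigl(g(\nu)-g(\mu)\bigr)^2\ge0 .
\end{equation}
We now strengthen the inequality $\cE\ge0$ by applying it to partitions with one row fewer and one row more.

\begin{prop}\label{pr:energy}
There is $C_0=C_0(t)$ such that, for all $N>0$ and $f\in\cS$,
\begin{equation}\label{eq:energy}
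\cD(f)+\frac1{2N}\ip{f,|\mu_1-2N|f}\le\cE(f)+C_0N^{-2/3}\|f\|^2 .
\end{equation}
\end{prop}
\begin{proof}
We have $\cD(f)-\cE(f)=\ip{f,(1+A-G)f}$. The operator $A$ preserves $\mu_1$ and has nonnegative entries. So it is enough to take a finitely supported, nonnegative unit vector $f$ supported on $\{\mu_1=h\}$, and to show that $F=\ip{f,(A-G)f}$ satisfies
\begin{equation}\label{eq:goal}
1+F\le C_0N^{-2/3}-\frac{|h-2N|}{2N}.
\end{equation}
Write $f(h,\nu)=f'(\nu)$, where $\nu=(\mu_2,\mu_3,\dots)$, and put $f'(\nu)=0$ if $\nu_1>h$.

First regard $f'$ as a unit vector in $\cH$. By \eqref{eq:entries}, $\ip{f',Uf'}\ge\ip{f,Af}$. Also $\ip{f',Gf'}=\ip{f,Gf}-h/(2N)$. Thus $\cE(f')\ge0$ gives
\begin{equation}\label{eq:first}
1+F\le\frac{2N-h}{2N}.
\end{equation}
This proves \eqref{eq:goal} for $h\ge2N$. It also covers the case $N<1$, provided $C_0\ge2$.

Now let $N\ge1$ and $h<2N$. Put $K=\lceil2N^{1/3}\rceil$ and $\chi(i)=\sqrt{2/K}\,\sin(\pi i/K)$ for $0\le i\le K$. Then
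\[
\sum_i\chi(i)^2=1,\qquad\sum_ii\chi(i)^2=\frac K2,\qquad\sum_i\chi(i)\chi(i+1)=\cos\frac\pi K .
\]
Define a unit vector $g$ by
\[
g(h+3K+i,\ h+K+j,\ \nu)=\chi(i)\chi(j)f'(\nu),\qquad0\le i,j\le K,
\]
and $g=0$ elsewhere. On its support the first two gaps are at least $K$. So each of the first two rows contributes at least $(1-t^K)\cos(\pi/K)$ to $\ip{g,Ug}$. The second gap is also at least $h-\nu_1$, so by \eqref{eq:entries} the other rows together contribute at least $\ip{f,Af}$. Finally, $\ip{g,Mg}=\ip{f,Mf}+h+5K$. Therefore
\[
0\ge-\cE(g)\ge F+2(1-t^K)\cos\frac\pi K-\frac{h+5K}{2N},
\]
which gives
\[
1+F\le-\frac{2N-h}{2N}+2t^K+\frac{\pi^2}{K^2}+\frac{5K}{2N}.
\]
The last three terms are $O(N^{-2/3})$, and \eqref{eq:goal} follows.
\end{proof}

\begin{cor}\label{cor:norms}
Let $0\le s\le u\le\rho$ and $I=C_0\int_s^uN_v^{-2/3}dv$. Then
\[
\|P_{u,s}\|\le1,\qquad\|T_{u,s}(\xi)\|\le e^I\ \text{ for every }\xi,\qquad P_{u,s}\Psi_s=\Psi_u,\qquad P_{u,s}^*\Psi_u=\Psi_s .
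\]
Moreover, for all $f,g\in\cH$,
\begin{equation}\label{eq:diss}
\begin{split}
2\int_s^u\cD(P_{v,s}f)\,dv&\le\|f\|^2-\|P_{u,s}f\|^2+2I\|f\|^2,\\
2\int_s^u\cD(P_{u,v}^*g)\,dv&\le\|g\|^2-\|P_{u,s}^*g\|^2+2I\|g\|^2 .
\end{split}
\end{equation}
\end{cor}
\begin{proof}
First replace $A$, $B$ and $G$ by their compressions to the finite-dimensional space $\{M\le n\}$, so that the propagators solve ordinary differential equations. An operator and its adjoint have the same quadratic form. Hence $f_v=P_{v,s}f$ satisfies
\[
\frac d{dv}\|f_v\|^2=-2\cE_v(f_v)\le\min\bigl\{0,\ -2\cD(f_v)+2C_0N_v^{-2/3}\|f_v\|^2\bigr\}.
\]
This gives $\|P_{u,s}\|\le1$ and the first line of \eqref{eq:diss}. The second line is the same computation in reversed time. Between the points of $\xi$, the vector $f_v=T_{v,s}f$ satisfies
\[
\frac d{dv}\|f_v\|^2=2\cD(f_v)-2\cE_v(f_v)\le2C_0N_v^{-2/3}\|f_v\|^2 ,
\]
and at those points it is multiplied by a contraction. Hence $\|T_{u,s}\|\le e^I$.

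As $n\to\infty$, the entries of the compressed propagators increase to those of $P_{u,s}$ and $T_{u,s}$. Their norms are uniformly bounded, so they and their adjoints converge strongly. All the bounds pass to the limit. Finally, $P_{u,s}$ is a contraction, $\Psi_s$ and $\Psi_u$ are unit vectors, and $\ip{\Psi_u,P_{u,s}\Psi_s}=1$. This forces the two identities.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:density}]
By Proposition \ref{pr:MP}, $R(\xi)\le\|T_{\rho,0}(\xi)\|$. Now apply Corollary \ref{cor:norms}.
\end{proof}

\section{Height function}\label{S:Height}

Here we collect the one-point estimates needed later. Fix $\bfv$, let $N=N_\bfv$ and $\mrL=\mrL(\bfv)$, and abbreviate $\ip{X}=\ip{\Psi,X\Psi}$ for an operator $X$.

\begin{lem}\label{lm:beta}
The function $\beta$ in \eqref{eq:beta} equals $\cD(\Psi)$ and is nonincreasing. For all $N>0$,
\[
0\le\beta(N)\le C_0N^{-2/3},\qquad\ip{t^{m_1}}\le\frac1{\kappa N},\qquad\bbE|\mrL-2N|^3\le CN .
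\]
\end{lem}
\begin{proof}
We have $\frac d{dN}\Psi=(U-\kappa N)\Psi$ and $(U^*-\kappa N)\Psi=0$. So for $X=\mu_1$ and for $X=B$,
\[
\frac d{dN}\ip X=\bigl\langle[U^*,X]-[U,X]\bigr\rangle .
\]
From the definitions,
\[
[U^*,\mu_1]=B^*,\quad[U,\mu_1]=-B,\quad[U^*,B]=\kappa t^{m_1},\quad[U,B]=\kappa t^{m_1}b_2^*,\quad[M,B]=B .
\]
Since $\bbE\mrL=\ip{\mu_1}$ by \eqref{eq:lawL}, we get $\frac d{dN}\bbE\mrL=2\ip B$, that is, $\beta=\cD(\Psi)$. Next,
\[
-\beta'(N)=\kappa\ip{t^{m_1}(1-b_2^*)}\ge0,
\]
because $b_2^*$ is a contraction that commutes with $m_1$. The bounds on $\beta$ follow from \eqref{eq:VD} and from \eqref{eq:energy} with $f=\Psi$.

The symmetric operator $2G-U-U^*$ annihilates $\Psi$. Thus
\[
0=\ip{[2G-U-U^*,B]}=\frac{\ip B}N-\kappa\ip{t^{m_1}}-\kappa\ip{t^{m_1}b_2^*}.
\]
Here $\ip B\le1$, and $\ip{t^{m_1}b_2^*}\ge0$ by positivity of the entries. This gives the bound on $\ip{t^{m_1}}$.

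Finally take $f=(\mu_1-2N)\Psi$. By \eqref{eq:GS}, $\cE(f)=\frac12\ip B\le\frac12$. So \eqref{eq:energy} and H\"older's inequality show that the finite number $Y=N^{-1}\bbE|\mrL-2N|^3$ satisfies $Y\le1+2C_0Y^{2/3}$. Hence $Y\le C$.
\end{proof}

\begin{cor}\label{cor:beta}
We have $\beta(N)\sim\frac\fm6N^{-2/3}$ as $N\to\infty$.
\end{cor}
\begin{proof}
The third moment bound makes the variables in \eqref{eq:TW} uniformly integrable. Hence
\[
\int_0^N\beta=N-\tfrac12\bbE\mrL\sim\tfrac\fm2N^{1/3}.
\]
By monotonicity, $\beta(N)$ lies between the averages of $\beta$ over $[N,(1+\varepsilon)N]$ and over $[(1-\varepsilon)N,N]$. Multiply by $N^{2/3}$, let $N\to\infty$, and then let $\varepsilon\to0$.
\end{proof}

\section{A second order expansion along down-right paths}\label{S:Exp}

In this section $\xi$ is a unit rate Poisson process on $[0,\rho]$, and $\txi(ds)=\xi(ds)-ds$. Expectations and $L^p$ norms refer to this process. Our aim is the following result.

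\begin{thm}\label{th:path}
Let $\Gamma$ be a down-right path with $N:=\min_sN_s\ge1$ and $\rho\le N^{2/3}$. Put $W_\Gamma=\int_0^\rho\sigma_s\,\txi(ds)$. Then
\[
\bbE\bigl|R-1+\beta(N)(W_\Gamma^2-\rho)\bigr|\le C\,\frac{\rho\sqrt{1+\rho}}N .
\]
\end{thm}

We start with an exact expansion. Write $V_s=B_s-1$.

\begin{lem}\label{lm:Duhamel}
For $s<u$ and $f,g\in\cH$, put $f_v=P_{v,s}f$ and $g_v=P_{u,v}^*g$. Then
\begin{multline}\label{eq:Duhamel}
\ip{g,T_{u,s}f}=\ip{g,P_{u,s}f}+\int_{(s,u)}\ip{g_v,V_vf_v}\,\txi(dv)\\
+\iint\limits_{s<v<v'<u}\ip{V_{v'}^*g_{v'},T_{v',v}V_vf_v}\,\txi(dv)\,\txi(dv').
\end{multline}
If $K(v,v')$ is bounded, jointly measurable, and depends on $\xi$ only through $\xi\cap(v,v')$, then
\begin{equation}\label{eq:iso}
\bbE\Bigl(\iint_{v<v'}K(v,v')\,\txi(dv)\,\txi(dv')\Bigr)^2=\iint_{v<v'}\bbE[K(v,v')^2]\,dv\,dv' .
\end{equation}
\end{lem}
\begin{proof}
The generator of $T$ equals that of $P$ minus $V_v$, and $T$ is multiplied by $1+V_v$ at each point of $\xi$. Differentiating $P_{u,v}T_{v,s}$ and $T_{u,v}P_{v,s}$ in $v$ gives
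\[
T_{u,s}-P_{u,s}=\int_{(s,u)}P_{u,v}V_vT_{v,s}\,\txi(dv)=\int_{(s,u)}T_{u,v}V_vP_{v,s}\,\txi(dv).
\]
This holds for the compressions in the proof of Corollary \ref{cor:norms}, and hence in the strong limit. Substituting the second expression into the first gives \eqref{eq:Duhamel}. For \eqref{eq:iso}, apply the It\^o isometry in $v'$. Then, for fixed $v'$, apply it in $v$ with time reversed.
\end{proof}

Take $f=\Psi_0$ and $g=\Psi_\rho$ in \eqref{eq:Duhamel}. By Corollary \ref{cor:norms} and Lemma \ref{lm:beta},
\begin{equation}\label{eq:R}
R=1-\int_0^\rho\beta(N_s)\,\txi(ds)+\iint_{s<u}\ip{V_u^*\Psi_u,T_{u,s}V_s\Psi_s}\,\txi(ds)\,\txi(du).
\end{equation}
We will show that the last kernel is close to $-2\beta(N)\sigma_s\sigma_u$. To this end we compare $V\Psi$ and $-V^*\Psi$ with a difference quotient over a longer step.

Let $S$ be the isometry of $\cH$ that sends $e_\mu$ to $e_{S\mu}$, where $S\mu=(\mu_1+1,\mu_2,\dots)$. Then $B=S\,w(m_1+1)$. Since $w$ is nondecreasing, \eqref{eq:entries} gives
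\begin{equation}\label{eq:mono}
U(S\nu,S\mu)\ge U(\nu,\mu)\qquad\text{for all }\mu,\nu .
\end{equation}

\begin{lem}\label{lm:static}
Let $N\ge1$, let $k$ be an integer with $1\le k\le3N^{1/3}$, and put $\phi=k^{-1}(S^k-1)\Psi$. Then
\[
\|V\Psi-\phi\|^2+\|V^*\Psi+\phi\|^2+\cD(\phi)\le Ck/N .
\]
Moreover, each of $\|V\Psi\|^2$, $\|V^*\Psi\|^2$ and $\|\phi\|^2$ equals $2\beta(N)+O(k/N)$.
\end{lem}
\begin{proof}
For any $f\in\cH$,
\[
2\cD(f)=\sum_\mu w(m_1+1)\bigl(f(S\mu)-f(\mu)\bigr)^2+\sum_\mu\bigl(2-w(m_1+1)-w(m_1)\bigr)f(\mu)^2 .
\]
Since $w(m_1+1)\ge\sqrt\kappa$ and $w(0)=0$, it follows that
\begin{equation}\label{eq:SD}
\|(S-1)f\|^2=\sum_\mu\bigl(f(S\mu)-f(\mu)\bigr)^2+\sum_{\mu:\,m_1=0}f(\mu)^2\le C\cD(f).
\end{equation}

Put $\psi=(S-1)\Psi$. We have $0\le1-w(m_1+1)\le t^{m_1+1}$ and $2\Psi(\mu)\Psi(S\mu)\le\Psi(\mu)^2+\Psi(S\mu)^2$. So both $\|(S-B)\Psi\|^2$ and $\ip{S-B}$ lie between $0$ and $\ip{t^{m_1}}$, which is $O(1/N)$ by Lemma \ref{lm:beta}. Consequently
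\begin{equation}\label{eq:psi}
\|\psi-V\Psi\|^2=O(1/N),\qquad\|\psi\|^2=2-2\ip S=2\beta(N)+O(1/N)=O(N^{-2/3}).
\end{equation}

Let $1\le j\le k$. By \eqref{eq:Psi} and \eqref{eq:mono},
\[
\cE\bigl((S^j-1)\Psi\bigr)=\cE(S^j\Psi)\le\cE(\Psi)+\frac j{2N}=\frac j{2N}.
\]
Also $\|(S^j-1)\Psi\|\le j\|\psi\|$. Proposition \ref{pr:energy} now gives
\[
\cD\bigl((S^j-1)\Psi\bigr)\le\frac j{2N}+Cj^2N^{-4/3}\le\frac{Cj}N .
\]
The case $j=k$ bounds $\cD(\phi)$. By \eqref{eq:SD} we also get $\|(S^j-1)\psi\|^2\le Cj/N$. Since $\phi=k^{-1}\sum_{j=0}^{k-1}S^j\psi$, this yields
\[
\|\phi-\psi\|^2\le\frac{Ck}N,\qquad\|\psi\|^2-\|\phi\|^2=\frac1{2k^2}\sum_{i,j=0}^{k-1}\|S^i\psi-S^j\psi\|^2=O\Bigl(\frac kN\Bigr).
\]
Together with \eqref{eq:psi}, this proves the claims on $V\Psi-\phi$ and on $\|\phi\|^2$.

Next, $V+V^*=-V^*V-t^{m_1+1}$. By \eqref{eq:VD},
\[
\|(V+V^*)\Psi\|\le\|V^*\phi\|+2\|V\Psi-\phi\|+\ip{t^{m_1}}^{1/2}\le C\sqrt{k/N},
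\]
which gives the claim on $V^*\Psi+\phi$. Finally, $\|V\Psi\|^2=2\beta(N)-\ip{t^{m_1+1}}$ and $\|V^*\Psi\|^2=2\beta(N)-\ip{t^{m_1}}$.
\end{proof}

For the rest of the section, assume the hypotheses of Theorem \ref{th:path} and set
\[
k=\bigl\lceil\sqrt{1+\rho}\,\bigr\rceil,\qquad\eta=k/N,\qquad\phi_s=k^{-1}(S^k-1)\Psi_s .
\]
Then $k\le3N^{1/3}$, so Lemma \ref{lm:static} applies at each $N_s$ with errors $O(\eta)$. We also have
\begin{equation}\label{eq:scales}
\frac\rho{kN}\le\eta,\qquad\rho N^{-4/3}\le\eta,\qquad\|T_{u,s}\|\le e^{C_0}.
\end{equation}
For $s\le u$ define a quadratic form on $\cH\oplus\cH$ by
\[
q_{u,s}(f,g)=\|f\|^2+\|g\|^2-2\ip{g,P_{u,s}f}.
\]
It satisfies $0\le q_{u,s}(f,g)\le2\|f\|^2+2\|g\|^2$, and so its square root is a seminorm. In the notation of Lemma \ref{lm:Duhamel}, for every $v\in[s,u]$,
\begin{equation}\label{eq:q}
q_{u,s}(f,g)=\bigl(\|f\|^2-\|f_v\|^2\bigr)+\bigl(\|g\|^2-\|g_v\|^2\bigr)+\|f_v-g_v\|^2,
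\end{equation}
and all three terms are nonnegative.

\begin{lem}\label{lm:dynamic}
For $0\le s\le u\le\rho$ we have $q_{u,s}(\phi_s,\phi_u)\le\eta$ and $|\beta(N_s)-\beta(N)|\le C\eta$.
\end{lem}
\begin{proof}
By \eqref{eq:Dyson}, an entry of $P_{u,s}$ is an integral of nonnegative weights over trajectories of partitions. Add $k$ boxes to the first row along a whole trajectory. This map is injective. By \eqref{eq:mono} it does not decrease the weight of any step, and it increases $G_v$ by at most $k/(2N)$. Hence $P_{u,s}(S^k\nu,S^k\mu)\ge e^{-k\rho/(2N)}P_{u,s}(\nu,\mu)$. So, coordinatewise,
\begin{equation}\label{eq:shift}
P_{u,s}S^k\Psi_s\ge e^{-k\rho/(2N)}S^k\Psi_u,\qquad P_{u,s}^*S^k\Psi_u\ge e^{-k\rho/(2N)}S^k\Psi_s .
\end{equation}
Since $q_{u,s}(\Psi_s,\Psi_u)=0$,
\[
q_{u,s}(\phi_s,\phi_u)=k^{-2}q_{u,s}(S^k\Psi_s,S^k\Psi_u)\le2k^{-2}\bigl(1-e^{-k\rho/(2N)}\bigr)\le\eta .
\]

Next let $\alpha_s=\ip{\Psi_s,S^k\Psi_s}\in[0,1]$. Pairing the two inequalities in \eqref{eq:shift} with $\Psi_u$ and $\Psi_s$, respectively, gives $|\alpha_s-\alpha_u|\le k\rho/(2N)$. As $\|\phi_s\|^2=2k^{-2}(1-\alpha_s)$, the numbers $\|\phi_s\|^2$ and $\|\phi_u\|^2$ differ by at most $\eta$. By Lemma \ref{lm:static}, $|\beta(N_s)-\beta(N_u)|\le C\eta$. Since $N$ is one of the values $N_s$, the second claim follows.
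\end{proof}

\begin{lem}\label{lm:kernel}
For $0\le s<u\le\rho$,
\[
\bigl\|\ip{V_u^*\Psi_u,T_{u,s}V_s\Psi_s}+2\beta(N)\sigma_s\sigma_u\bigr\|_{L^2}\le C\eta .
\]
\end{lem}
\begin{proof}
Put $f=\sigma_sV_s\Psi_s$ and $g=-\sigma_uV_u^*\Psi_u$. We must show that $\|\ip{g,T_{u,s}f}-2\beta(N)\|_{L^2}\le C\eta$. Whatever the signs $\sigma_s$ and $\sigma_u$, Lemmas \ref{lm:static} and \ref{lm:dynamic} give
\[
\|f-\phi_s\|^2+\|g-\phi_u\|^2\le C\eta,\qquad\|f\|^2=2\beta(N)+O(\eta),\qquad\|g\|^2=2\beta(N)+O(\eta).
\]
In particular $\|f\|^2+\|g\|^2\le CN^{-2/3}$. By Lemma \ref{lm:dynamic} and the triangle inequality,
\[
q_{u,s}(f,g)\le C\eta\qquad\text{and}\qquad q_{v,s}(f,\phi_v)\le C\eta\quad\text{for }s\le v\le u .
\]
Now \eqref{eq:q} shows that $\|f_v-g_v\|^2\le C\eta$ and $\|f_v-\phi_v\|^2\le C\eta$. Since $\cD(\phi_v)\le C\eta$ and $\cD$ is a bounded nonnegative form, we obtain
\begin{equation}\label{eq:sup}
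\|f_v-g_v\|^2+\cD(f_v)\le C\eta\qquad\text{for }s\le v\le u .
\end{equation}
Combining \eqref{eq:q} with \eqref{eq:diss} and \eqref{eq:scales} gives
\begin{equation}\label{eq:int}
\int_s^u\bigl(\cD(f_v)+\cD(g_v)\bigr)\,dv\le C\eta+C\rho N^{-4/3}\le C\eta .
\end{equation}

We now estimate the three terms of \eqref{eq:Duhamel}. The first is
\[
\ip{g,P_{u,s}f}=\tfrac12\bigl(\|f\|^2+\|g\|^2-q_{u,s}(f,g)\bigr)=2\beta(N)+O(\eta).
\]
The second has the deterministic integrand $\ip{g_v-f_v,V_vf_v}-\cD(f_v)$. By \eqref{eq:VD} and \eqref{eq:sup}, the square of this integrand is at most $C\eta\,\cD(f_v)$. So, by \eqref{eq:int}, the second term has second moment at most $C\eta^2$. By \eqref{eq:iso}, \eqref{eq:VD} and \eqref{eq:scales}, the third term has second moment at most
\[
C\int_s^u\cD(f_v)\,dv\int_s^u\cD(g_v)\,dv\le C\eta^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:path}]
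In the square $W_\Gamma^2$, the diagonal contributes the number of points of $\xi$. Hence
\[
W_\Gamma^2-\rho=\int_0^\rho\txi(ds)+2\iint_{s<u}\sigma_s\sigma_u\,\txi(ds)\,\txi(du).
\]
By \eqref{eq:R}, the variable $R-1+\beta(N)(W_\Gamma^2-\rho)$ equals
\[
\int_0^\rho\bigl(\beta(N)-\beta(N_s)\bigr)\txi(ds)+\iint_{s<u}\Bigl(\ip{V_u^*\Psi_u,T_{u,s}V_s\Psi_s}+2\beta(N)\sigma_s\sigma_u\Bigr)\txi(ds)\,\txi(du).
\]
The first integral has $L^1$ norm at most $2\int_0^\rho|\beta(N)-\beta(N_s)|\,ds\le C\rho\eta$, by Lemma \ref{lm:dynamic}. The second has $L^2$ norm at most $C\rho\eta$, by \eqref{eq:iso} and Lemma \ref{lm:kernel}. Since $\eta\le2\sqrt{1+\rho}/N$, the theorem follows.
\end{proof}

\section{Proof of sharp local convergence}\label{S:Proof}

It remains to pass from paths to boxes, and from slowly varying intensities to constant ones. We return to the notation of Theorem \ref{th:main}.

Let $\Gamma$ run down the west side of $\Lambda$ and then along its south side. Then $\min_sN_s=N_\bfv=N$. In both models, the lines entering through $\Gamma$ are independent of the nucleations and coins in $\Lambda$, and they are continued in $\Lambda$ by the same rules. So $d\bfP/d\bfQ$ is the density of one law of entry points with respect to the other. Thus
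\[
\frac{d\bfP}{d\bfQ}=JR,
\]
where $R$ is as in Theorem \ref{th:density}, and $J$ is the density of the Poisson process with intensity \eqref{eq:param} with respect to the stationary entry process.

The latter has total intensity $r$. At a point of $\Gamma$ separated from $\bfv$ by stationary intensity $z\in[0,r]$, the ratio of the two intensities is $(1+z/N)^{-1/2}$. This lies between $1-r/(2N)$ and $1$. The formula for the second moment of a Poisson likelihood ratio therefore gives
\begin{equation}\label{eq:J}
\bbE_\bfQ[J^2]\le\exp\Bigl(\frac{r^3}{4N^2}\Bigr)=e^{\delta^3/4}.
\end{equation}
The same comparison of intensities gives
\begin{equation}\label{eq:W}
|W_\Gamma-W|\le r-\rho\le\frac{r^2}{2N}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:main}]
We begin with (b). Let $N\ge1$ and $\delta\le1$, so that $\rho\le r\le N^{2/3}$ and $r-\rho\le\sqrt r$. Put $Y=1-\beta(N)(W_\Gamma^2-\rho)$. Then
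\[
JR-1+\beta(N)(W^2-r)=J(R-Y)+(J-1)Y+\beta(N)\bigl(W^2-W_\Gamma^2-r+\rho\bigr).
\]
We bound the three terms in $L^1(\bfQ)$. The first is at most $Cr\sqrt{1+r}/N$ by Theorem \ref{th:path}. For the second, \eqref{eq:J} gives $\|J-1\|_{L^2(\bfQ)}\le Cr^{3/2}/N$, while $\|Y\|_{L^2(\bfQ)}\le1+C\beta(N)(1+r)\le C$. By \eqref{eq:W}, the third is at most
\[
\beta(N)(r-\rho)(3\sqrt r+1)\le C\delta\,\frac{r\sqrt{1+r}}N .
\]
This proves \eqref{eq:main-exp}. It follows that
\begin{equation}\label{eq:TVexp}
\dTV(\bfP,\bfQ)=\tfrac12\beta(N)\,\bbE_\bfQ|W^2-r|+O\bigl(\delta\,(\delta+N^{-2/3})^{1/2}\bigr).
\end{equation}

Next we check that
\begin{equation}\label{eq:W2}
cr\le\bbE_\bfQ|W^2-r|\le2r\qquad\text{for all }r>0 .
\end{equation}
The upper bound is clear. If $r\le\frac12$, the event that no line enters $\Lambda$ contributes at least $e^{-r}(r-r^2)\ge cr$. Suppose $r\ge\frac12$. The variable $W$ is centred, its even cumulants equal $r$, and its odd cumulants are at most $r$ in absolute value. So $\bbE_\bfQ(W^2-r)^2=2r^2+r$ and $\bbE_\bfQ(W^2-r)^4\le Cr^4$. H\"older's inequality gives the lower bound.

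Now \eqref{eq:main-asy} follows from \eqref{eq:TVexp}, \eqref{eq:W2} and Corollary \ref{cor:beta}. If $r\to\infty$, then $W/\sqrt r$ converges in law to a standard normal variable $Z$, with bounded fourth moments. Since $\bbE|Z^2-1|=4/\sqrt{2\pi e}$, part (b) is proved.

The upper bound in (a) follows from \eqref{eq:TVexp}, \eqref{eq:W2} and Lemma \ref{lm:beta} if $\delta\le1$, and is trivial otherwise. By \eqref{eq:TVexp}, \eqref{eq:W2} and Corollary \ref{cor:beta}, there are $N_*\ge1$ and $\delta_*\in(0,1]$ such that $\dTV(\bfP,\bfQ)\ge c\delta$ whenever $N\ge N_*$ and $\delta\le\delta_*$. If $\delta>\delta_*$, restrict both laws to a smaller box with the same corner $\bfv$ and with $\delta=\delta_*$. Restriction does not increase the distance, so $\dTV(\bfP,\bfQ)\ge c\delta_*$. This proves (a).

For (c), let $X=JR$. By Theorem \ref{th:density}, $R\le e^{C\delta}$. With \eqref{eq:J} this gives $\bbE_\bfQ[X^2]\le e^{C\delta+\delta^3/4}$. By the Cauchy--Schwarz inequality,
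\[
1=(\bbE_\bfQ X)^2\le\bbE_\bfQ[\min\{1,X\}]\ \bbE_\bfQ[X\max\{1,X\}]\le\bigl(1-\dTV(\bfP,\bfQ)\bigr)\bigl(1+\bbE_\bfQ[X^2]\bigr),
\]
which is the first inequality in (c).

For the second we may assume $\delta\ge2$. By the symmetry between the axes, we may also assume that $\lambda\ell_1=KN^{2/3}$ with $K\ge\delta/2$. Let $\bfv'=\bfv+(\ell_1,0)$ and $N'=N_{\bfv'}$. Then $N'=N(1+KN^{-1/3})^{1/2}\le\sqrt{2K}\,N$. In the model with zero boundary $n_\uparrow=\mrL(\bfv')-\mrL(\bfv)$, so Lemma \ref{lm:beta} gives
\[
\bbE_\bfP\bigl|n_\uparrow-2(N'-N)\bigr|\le CK^{1/6}N^{1/3}.
\]
Hence the event $E=\{|n_\uparrow-2(N'-N)|\le K^{1/3}N^{1/3}\}$ has $\bfP(E)\ge1-CK^{-1/6}$. Under $\bfQ$ the variable $n_\uparrow$ is Poisson with mean $KN^{2/3}$, so each of its values has probability at most $CK^{-1/2}N^{-1/3}$. Thus $\bfQ(E)\le CK^{-1/6}$, and $1-\dTV(\bfP,\bfQ)\le C\delta^{-1/6}$.
\end{proof}

\end{document}
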